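\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fe{{\mathfrak e}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fu{{\mathfrak u}}
\newcommand\nn{{\mathfrak n}}
\newcommand\vv{{\mathfrak v}}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}
\newcommand\hAd{\widehat{\Ad}}
\newcommand\had{\widehat{\ad}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Magnetic geodesics on metabelian nilmanifolds]
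{Closed magnetic geodesics on 2-step and metabelian nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it (2020) Mathematics Subject Classification}: 53C22, 37J46, 58E10, 22E25}

\thanks{{\it Key words and phrases}: Closed magnetic trajectories, nilmanifolds, Morse index, Ma\~n\'e critical value.}

\begin{abstract}
We consider compact nilmanifolds of any dimension, with an arbitrary left-invariant metric and an arbitrary left-invariant magnetic field. In the 2-step case we determine all the energies and free homotopy classes of closed magnetic geodesics. Contractible ones exist exactly below the Ma\~n\'e critical value, and those in a given non-trivial class exist exactly above an explicit threshold. This extends a theorem of Ovando and Subils for the three-dimensional Heisenberg group. We also obtain contractible closed magnetic geodesics on {\em every} subcritical energy level for all metabelian nilmanifolds, in particular for all 3-step ones. They persist under small perturbations of the metric and of the field, invariant or not.
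\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\nn$, and let $M=\Gamma\backslash N$ be its quotient by a lattice. This paper is about the closed solutions on $M$ of the equation
\begin{equation}\label{mageq}
\nabla_{\gamma'}\gamma'=F\gamma' .
\end{equation}
Here $\nabla$ is the Levi-Civita connection of a metric $g$, and the {\em Lorentz force} $F$ is defined by $\omega=g(F\cdot,\cdot)$ for a closed 2-form $\omega$, the {\em magnetic field}. A non-constant solution is a {\em magnetic geodesic}, or {\em magnetic trajectory}. Its speed $s$ and its energy $k=s^2/2$ are constant. We call $g$ and $\omega$ left-invariant when their lifts to $N$ are.

The existence of closed solutions with a given energy is governed by the {\em Ma\~n\'e critical value}
\begin{equation}\label{mane}
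c=\inf_{d\theta=\omega}\ \sup_{q\in N}\ \tfrac12|\theta_q|^2\in[0,\infty],
\end{equation}
where $\theta$ runs over the primitives of $\omega$ on the universal cover. On any closed manifold whose magnetic field lifts to an exact form, each non-trivial free homotopy class contains a closed magnetic geodesic of every energy $k>c$, and there is a contractible one for {\em almost every} $k\in(0,c)$. See Contreras \cite{Co}, Osuna \cite{Os} and Merry \cite{Me}. Contractible orbits on every sufficiently low level were found by Ginzburg and G\"urel \cite{GG} and Usher \cite{Us} for symplectic fields, by Assenza \cite{As} for nowhere vanishing fields, and by Assenza, Benedetti and Macarini \cite{ABM} for all non-zero fields. None of these theorems decides a prescribed intermediate level; the problem is surveyed in \cite{ABM}.

For left-invariant systems on nilmanifolds, all the levels have been analysed in some families. Cieliebak, Frauenfelder and Paternain \cite{CFP} studied several homogeneous examples. Epstein, Gornet and Mast \cite{EGM} dealt with exact fields on Heisenberg manifolds. Ovando and Subils treated the five-dimensional Heisenberg group in \cite{OS1}. In \cite[Theorem 1]{OS2}, which is our starting point, they described the energies and homotopy classes of closed magnetic geodesics for every left-invariant field on the three-dimensional Heisenberg group $H_3$ with its standard metric. The last three works solve Equation \eqref{mageq} explicitly. One cannot expect to do so in general, since a left-invariant magnetic flow on a 2-step nilmanifold may have positive topological entropy \cite{Ep}.

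Our first result gives the complete answer on all 2-step nilmanifolds.

\begin{mainthm}\label{T1}
Let $M=\Gamma\backslash N$ be a compact 2-step nilmanifold with any left-invariant metric and any left-invariant magnetic field $\omega$. Let $c$ be the Ma\~n\'e critical value.
\begin{enumerate}[(i)]
\item The energies of the contractible closed magnetic geodesics form exactly the interval $(0,c)$.
\item Let $\lambda=\exp X\in\Gamma$ with $X\neq0$. The energies of the closed magnetic geodesics in the free homotopy class of $\lambda$ form exactly the interval $(c_\lambda,\infty)$, where
\begin{equation}\label{clambda}
c_\lambda=\tfrac12\sup\big\{\omega(X,Y)^2\,:\ Y\in\nn,\ [X,Y]\in\ker F,\ |[X,Y]|\leq1\big\}\in[0,\infty].
\end{equation}
\end{enumerate}
\end{mainthm}

The statement in \cite{OS2} includes the level $k=c$ in part (i). When $c$ is finite this level has to be excluded, in agreement with \cite{EGM}.

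The main point of Theorem \ref{T1} is the existence part of (i). It holds for many groups of higher step, and it survives when the symmetry is broken. For an ideal $\fb\subseteq\nn$ put
\begin{equation}\label{cb}
c(\fb)=\inf\big\{\tfrac12|p|^2\,:\ p\in\nn,\ \ \omega(X,Y)+\la p,[X,Y]\ra=0\ \mbox{ for all }X,Y\in\fb\big\},
\end{equation}
with $\inf\emptyset=\infty$. We shall see that $c(\nn)=c$.

\begin{mainthm}\label{T2}
Let $M=\Gamma\backslash N$ be a compact nilmanifold of any step, with a left-invariant metric $g$ and a left-invariant magnetic field $\omega$.
\begin{enumerate}[(i)]
\item If $N$ is metabelian, that is, if $[\nn,\nn]$ is abelian, then every energy $0<k<c$ carries a contractible closed magnetic geodesic.
\item For arbitrary $N$, the same holds for every $0<k<c(\fb)$, where $\fb$ is any ideal such that $[\nn,\fb]$ is abelian.
\item Let $I$ be a compact subset of the interval in (i) or (ii). Then every $k\in I$ carries a contractible closed magnetic geodesic for each smooth metric and magnetic field on $M$, not necessarily invariant, in a $C^2\times C^1$-neighbourhood of $(g,\omega)$.
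\end{enumerate}
\end{mainthm}

Part (i) covers all nilmanifolds of step at most three and all those of dimension at most five. If $\omega$ is not exact on $M$, then $c=\infty$ and (i) applies to every positive energy. The converse of (i) fails in the metabelian class, by an example of Wheeler \cite{Wh}. We do not know whether (i) holds for all nilpotent groups; see Remark \ref{open}.

In Section \ref{equations} we write the magnetic equation and the second variation of the action on the Lie algebra.

Section \ref{periodic} contains the main estimate, Theorem \ref{indexthm}, which bounds the period of a periodic trajectory on $N$ by its Morse index. The use of such a bound to reach a prescribed energy is due to Bahri and Taimanov \cite{BT}, and it also underlies \cite{GG,Us,As,ABM}. In \cite{BT,As,ABM} the bound comes from the pointwise positivity of a Ricci-type curvature; see \cite{RTW} for magnetic curvatures on Lie groups. Here we first reduce the second variation by an abelian ideal. The resulting curvature can still be negative. However, it is the sum of a positive term and the derivative of a function on $N$, so its mean is positive along every trajectory that closes up in $N$.

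In Section \ref{quotients} we deal with the non-trivial homotopy classes. In any step we find which of them contain a closed magnetic geodesic, and in the 2-step case we find all the energies.

In Section \ref{proofs} we compute $c$, prove both theorems and give examples. The Appendix contains the variational argument: if a subcritical level has no contractible closed orbit, then nearby levels have arbitrarily long ones of index at most one.

\section{The magnetic equations on a nilpotent Lie group}\label{equations}

This section collects standard formulas in the form we need. Let $g=\la\,,\,\ra$ and $\omega$ be left-invariant. The form $\omega$ is closed when
\begin{equation}\label{closed}
\omega([X,Y],Z)+\omega([Y,Z],X)+\omega([Z,X],Y)=0\qquad\mbox{for }X,Y,Z\in\nn .
\end{equation}
For $p\in\nn$ define the skew-symmetric form
$$B_p(X,Y)=\omega(X,Y)+\la p,[X,Y]\ra .$$
If $\vartheta_p$ is the left-invariant 1-form $\la p,\cdot\ra$, then $B_p=\omega-d\vartheta_p$. In particular $B_p$ also satisfies \eqref{closed}. The number $c(\fb)$ is the least value of $\frac12|p|^2$ for which $B_p$ vanishes on $\fb\times\fb$.

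For a curve $\gamma$ in $N$ let $v=\gamma^{-1}\gamma'$ be its velocity, translated to $\nn$. By the Koszul formula, Equation \eqref{mageq} reads
\begin{equation}\label{euler}
\la v',Y\ra=B_v(v,Y)\qquad\mbox{for all }Y\in\nn .
\end{equation}
For a curve $\eta$ in $\nn$ we write
$$D\eta=\eta'+[v,\eta],\qquad\mbox{so that}\qquad(\Ad_\gamma\eta)'=\Ad_\gamma D\eta .$$

To express the conservation of momentum, let $\hat\nn=\nn\oplus\RR\zeta$ and
$$\had_X(Y+a\zeta)=[X,Y]+\omega(X,Y)\zeta .$$
By \eqref{closed} this is a representation of $\nn$ by nilpotent operators. It integrates to a unipotent representation $\hAd$ of $N$ which fixes $\zeta$. To $p\in\nn$ we attach the functional $\hat p(Y+a\zeta)=\la p,Y\ra+a$. Then $B_p(X,Y)=\hat p(\had_XY)$.

\begin{lem}\label{momentum}
Let $\gamma$ be a magnetic trajectory on $N$.
\begin{enumerate}[(i)]
\item There is a constant $\mu\in\hat\nn^*$ such that $\hat v(t)=\mu\circ\hAd_{\gamma(t)}$.
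\item For all curves $\xi,\eta$ in $\nn$ one has
$\frac{d}{dt}B_v(\xi,\eta)=B_v(D\xi,\eta)+B_v(\xi,D\eta)$.
\item If $\gamma(0)=e$, then $B_{v(t)}(X,Y)=B_{v(0)}(\Ad_{\gamma(t)}X,\Ad_{\gamma(t)}Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{euler} says that $\hat v'=\hat v\circ\had_v$. Since $(\hAd_\gamma)'=\hAd_\gamma\circ\had_v$, we get (i). For constant $X,Y$, Equations \eqref{euler} and \eqref{closed} give
$$\tfrac{d}{dt}B_v(X,Y)=B_v(v,[X,Y])=B_v([v,X],Y)+B_v(X,[v,Y]),$$
and (ii) follows. For (iii) apply (ii) to curves of the form $\Ad_\gamma^{-1}X$, which are annihilated by $D$.
\end{proof}

Since $N$ is diffeomorphic to $\RR^n$, the form $\omega$ has a primitive $\theta$ on $N$. The $T$-periodic magnetic trajectories are the non-constant critical points of the action
\begin{equation}\label{action}
\mathcal A(\gamma)=\int_0^T\Big(\tfrac12|\gamma'|^2-\theta(\gamma')\Big)dt
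\end{equation}
on the space of $T$-periodic curves of class $H^1$. We denote by $\ind(\gamma)$ the Morse index of $\mathcal A$ at $\gamma$. The period $T$, which need not be minimal, is regarded as part of the data. These notions make sense for non-invariant systems too.

\begin{lem}\label{hessian}
The Hessian of $\mathcal A$ at a $T$-periodic magnetic trajectory, evaluated on a $T$-periodic curve $\eta$ in $\nn$, is
$$Q(\eta)=\int_0^T\Big(|D\eta|^2+B_v(D\eta,\eta)\Big)dt .$$
\end{lem}

\begin{proof}
The velocity of $\gamma_\varepsilon=\gamma\exp(\varepsilon\eta)$ satisfies $\partial_\varepsilon v_\varepsilon=\eta'+[v_\varepsilon,\eta]$. Hence, for every $\varepsilon$,
$$\frac{d}{d\varepsilon}\mathcal A(\gamma_\varepsilon)=\int_0^T\Big(\la v_\varepsilon,\eta'+[v_\varepsilon,\eta]\ra+\omega(v_\varepsilon,\eta)\Big)dt .$$
Differentiating again at $\varepsilon=0$ gives the integrand $|D\eta|^2+\la v,[D\eta,\eta]\ra+\omega(D\eta,\eta)$.
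\end{proof}

\section{Periodic magnetic trajectories on $N$}\label{periodic}

The contractible closed magnetic geodesics on $M$ are the projections of the periodic magnetic trajectories on $N$. In this section we prove two restrictions on the latter. The first concerns their energy in the 2-step case.

\begin{prop}\label{nonexist}
If $N$ is 2-step nilpotent, then every periodic magnetic trajectory on $N$ has energy $k<c(\nn)$.
\end{prop}

\begin{proof}
We may assume that $c(\nn)<\infty$. Let $p$ be the vector of least norm with $B_p=0$. Then $p$ lies in $\nn'=[\nn,\nn]$ and $|p|^2=2c(\nn)$. Let $\vv$ be the orthogonal complement of $\nn'$. Given a trajectory of period $T$, write $\gamma=\exp(x+y)$ and $v=w+z$, with $x,w\in\vv$ and $y,z\in\nn'$. Then $w=x'$ and $z=y'+\frac12[w,x]$, and Equation \eqref{euler} becomes
$$\la v',Y\ra=\la z-p,[w,Y]\ra .$$
Taking $Y\in\nn'$ shows that $z$ is constant, and therefore so is $|w|$. As $y$ is periodic,
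\begin{equation}\label{area}
\int_0^T[w,x]\,dt=2Tz .
\end{equation}
Now take $Y=x(t)$ and integrate by parts. This gives $-T|w|^2=2T\la z-p,z\ra$, whence
$$2k=|w|^2+|z|^2=|p|^2-|z-p|^2 .$$
If $z=p$, then $w=0$, and $z=0$ by \eqref{area}. This is impossible because $\gamma$ is not constant. So $2k<|p|^2$.
\end{proof}

The second restriction concerns the period, and it holds in any step.

\begin{thm}\label{indexthm}
Let $\fb$ be an ideal of $\nn$ such that $[\nn,\fb]$ is abelian, and let $s_1>0$ satisfy $s_1^2/2<c(\fb)$. There is a constant $C$ such that every $T$-periodic magnetic trajectory $\gamma$ on $N$ with speed at most $s_1$ satisfies
$$T\leq C\,(1+\ind(\gamma)).$$
\end{thm}

\begin{proof}
{\em Step 1. Choice of the ideals.} Put $\fa_0=[\nn,\fb]$ and $\fa_{i+1}=[\nn,\fa_i]$. These are abelian ideals, and they are eventually zero. Suppose that $\omega$ does not vanish on $\fa_0\times\fa_0$, and let $\fa_i$ be the last of them on which the restriction of $\omega$ is non-zero. Since $\fa_i$ is abelian, $c(\fa_i)=\infty$, so we may replace $\fb$ by $\fa_i$. Thus we can assume that $\omega$ restricts to zero on the abelian ideal $\fa=[\nn,\fb]$. Then
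\begin{equation}\label{isotropic}
B_p(\fa,\fa)=0\qquad\mbox{for every }p\in\nn .
\end{equation}

Let $\fu$ be the orthogonal complement of $\fa$ in $\fb$, and let $d=\dim\fu$. Define $K_p:\fu\to\fu$ and $L_p:\fu\to\fa$ by
$$\la K_pu+L_pu,Y\ra=B_p(u,Y)\qquad\mbox{for }u\in\fu,\ Y\in\fb .$$
The map $K_p$ is skew-symmetric. If $|p|\leq s_1$, then $B_p$ does not vanish on $\fb\times\fb$, so by \eqref{isotropic} the maps $K_p$ and $L_p$ are not both zero. In particular $d\geq1$. By compactness there is $\delta>0$ such that, in Hilbert--Schmidt norms,
\begin{equation}\label{delta}
\tfrac14\|K_p\|^2+\|L_p\|^2\geq\delta\qquad\mbox{whenever }|p|\leq s_1 .
\end{equation}

\smallskip

{\em Step 2. Reduction of the Hessian.} Let $\gamma$ be as in the statement. After a left translation, $\gamma(0)=e$. Take $\eta=u+a$, where $u:[0,T]\to\fu$ and $a:[0,T]\to\fa$ are of class $H^1$ and vanish at both ends. Then
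$$D\eta=u'+w,\qquad\mbox{where}\quad w=Da+[v,u]\in\fa .$$
By Lemma \ref{hessian} and \eqref{isotropic},
$$Q(\eta)=\int_0^T\Big(|u'|^2+|w|^2+B_v(u',u)+B_v(u',a)+B_v(w,u)\Big)dt .$$
On the other hand, Lemma \ref{momentum}(ii) and \eqref{isotropic} give
$$\tfrac{d}{dt}B_v(u,a)=B_v(u',a)+B_v(u,w)-B_v(u,[v,u]).$$
We use this to eliminate $B_v(u',a)$, and obtain
$$Q(\eta)=\int_0^T\Big(|u'|^2-\la K_vu,u'\ra+|w|^2-2\la L_vu,w\ra+B_v(u,[v,u])\Big)dt .$$
Completing the squares yields
\begin{equation}\label{reduction}
Q(\eta)=Q_0(u)+\int_0^T|w-L_vu|^2dt,
\end{equation}
where
\begin{align*}
Q_0(u)&=\int_0^T\Big(|u'-\tfrac12K_vu|^2-R_t(u)\Big)dt,\\
R_t(u)&=\tfrac14|K_vu|^2+|L_vu|^2-B_v(u,[v,u]).
\end{align*}

Given $u\in H^1_0([0,T],\fu)$, solve the linear equation $Da=L_vu-[v,u]$ in $\fa$ with $a(0)=0$. The solution depends linearly on $u$. So $a(T)=0$ for all $u$ in a subspace of codimension at most $\dim\fa$. On this subspace $Q(u+a)=Q_0(u)$ by \eqref{reduction}. Therefore the index of $Q_0$ on $H^1_0([0,T],\fu)$ satisfies
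\begin{equation}\label{indices}
\ind Q_0\leq\ind(\gamma)+\dim\fa .
\end{equation}

\smallskip

{\em Step 3. The mean of the trace.} Let $X_1,\dots,X_d$ be an orthonormal basis of $\fu$. The trace of the quadratic form $R_t$ is the $T$-periodic function
\begin{equation}\label{trace}
r(t)=\tfrac14\|K_v\|^2+\|L_v\|^2-\sum_{i=1}^dB_v(X_i,[v,X_i]).
\end{equation}
Since $|v|\leq s_1$, we have $r\leq\kappa$ for a constant $\kappa>0$ independent of $\gamma$.

Put $Y_i(t)=\Ad_{\gamma(t)}X_i$. Both $Y_i'=\Ad_\gamma[v,X_i]$ and $Y_i-X_i$ lie in $\fa$. By Lemma \ref{momentum}(iii) and \eqref{isotropic},
\begin{equation}\label{derivative}
B_{v(t)}(X_i,[v,X_i])=B_{v(0)}(Y_i,Y_i')=B_{v(0)}(X_i,Y_i')=\frac{d}{dt}B_{v(0)}(X_i,Y_i).
\end{equation}
The curves $Y_i$ are $T$-periodic, because $\gamma$ is periodic in $N$. Hence the sum in \eqref{trace} has mean zero, and \eqref{delta} gives
\begin{equation}\label{mean}
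\int_0^Tr(t)\,dt\geq\delta T .
\end{equation}

\smallskip

{\em Step 4. Counting negative directions.} Let $l=\pi\sqrt{2d/\delta}$. For $\tau\in\RR$ let $\phi_\tau(t)=\sin(\pi(t-\tau)/l)$ on $[\tau,\tau+l]$, extended by zero, and set
$$J(\tau)=\int_\RR\big(r\,\phi_\tau^2-d\cdot(\phi_\tau')^2\big)\,dt .$$
Then $J\leq\kappa l/2$. By the periodicity of $r$ and \eqref{mean},
$$\int_0^TJ(\tau)\,d\tau=\frac l2\int_0^Tr\,dt-\frac{\pi^2d}{2l}\,T\geq\frac{l\delta T}{4}.$$
It follows that $P=\{\tau\in[0,T-l]:J(\tau)>0\}$ has measure at least $\delta T/(2\kappa)-l$. Choose a maximal family $\tau_1,\dots,\tau_j\in P$, possibly empty, with mutual distances at least $l$. The intervals $(\tau_i-l,\tau_i+l)$ cover $P$, so
\begin{equation}\label{count}
\frac{\delta T}{2\kappa}\leq(2j+1)\,l .
\end{equation}

Let $E_i(t)$ solve $E_i'=\frac12K_vE_i$ with $E_i(0)=X_i$. Since $K_v$ is skew-symmetric, these vectors form an orthonormal basis of $\fu$ for every $t$. For $\tau\in P$ we get
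$$\sum_{i=1}^dQ_0(\phi_\tau E_i)=-J(\tau)<0 .$$
Thus each of the $j$ intervals $[\tau_i,\tau_i+l]\subseteq[0,T]$ supports a field on which $Q_0$ is negative. The intervals have disjoint interiors, so $j\leq\ind Q_0$. Together with \eqref{indices} and \eqref{count} this gives
$$T\leq\frac{2\kappa l}{\delta}\big(2\ind(\gamma)+2\dim\fa+1\big),$$
which proves the theorem.
\end{proof}

\begin{rem}
Step 2 is Routh's reduction applied to the second variation. The function $r$ that it produces need not be positive. On $H_3$, with orthonormal basis satisfying $[e_1,e_2]=e_3$, take $\omega=\rho\,e^1\wedge e^2+e^1\wedge e^3$ and $\fb=\nn$. Then $r=\frac12(\rho+v_3)^2+1+v_2$, which takes negative values at high energy. The term $v_2$ has mean zero along every curve that closes up in $H_3$.
\end{rem}

\section{Closed magnetic trajectories on compact nilmanifolds $\Gamma\backslash N$}\label{quotients}

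We turn to the non-trivial homotopy classes. Throughout this section $\lambda=\exp X$ with $X\neq0$. As in \cite{EGM,OS2}, a curve $\gamma$ in $N$ is called {\em $\lambda$-periodic} if $\gamma(t+T)=\lambda\gamma(t)$ for some $T>0$ and all $t$. For $\lambda\in\Gamma$, the closed magnetic geodesics in the free homotopy class of $\lambda$ are the projections of the $\lambda$-periodic magnetic trajectories.

\begin{defn}\label{defc}
Let $\mathcal O=\Ad(N)X$ be the adjoint orbit of $X$. The {\em threshold} of $\lambda$ is
$$c_\lambda=\inf\big\{\tfrac12|p|^2\,:\ p\in\nn,\ \ B_p(W,\cdot)=0\ \mbox{ for some }W\in\mathcal O\big\}.$$
\end{defn}

Proposition \ref{twostep} will show that this agrees with \eqref{clambda} in the 2-step case. By linear algebra, the equation $B_p(X,\cdot)=0$ has a solution $p$ if and only if
\begin{equation}\label{adm}
\omega(X,Y)=0\qquad\mbox{for every }Y\in\nn\mbox{ with }[X,Y]=0 .
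\end{equation}
That equation can be written as $\hat p\circ\had_X=0$, and $\hAd(N)$ permutes the functionals of the form $\hat p$. So Condition \eqref{adm} holds either for all the elements of $\mathcal O$ or for none. In particular it is equivalent to $c_\lambda<\infty$.

The trajectories that we construct are translates of one-parameter subgroups.

\begin{lem}\label{line}
Let $v=\tau W$ with $W\in\mathcal O$ and $\tau>0$. If $B_v(W,\cdot)=0$, then there is a $\lambda$-periodic magnetic trajectory with energy $\frac12|v|^2$.
\end{lem}

\begin{proof}
Write $W=\Ad_qX$. The curve $q^{-1}\exp(tv)=\exp(t\tau X)q^{-1}$ satisfies \eqref{euler}, and it is $\lambda$-periodic with $T=1/\tau$.
\end{proof}

\begin{prop}\label{anystep}
Let $N$ be nilpotent of any step.
\begin{enumerate}[(i)]
\item Every $\lambda$-periodic magnetic trajectory has energy $k>c_\lambda$.
\item There is a $\lambda$-periodic magnetic trajectory if and only if \eqref{adm} holds. In that case there is one on every sufficiently high energy level.
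\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\gamma$ is $\lambda$-periodic, then $v(t+T)=v(t)$, and Lemma \ref{momentum}(i) gives $\mu\circ\hAd_\lambda=\mu$. The operator $\had_X=\log\hAd_\lambda$ is a polynomial in $\hAd_\lambda-\mathrm{Id}$ without constant term. Hence $\mu\circ\had_X=0$. With $W(t)=\Ad_{\gamma(t)}^{-1}X$ this reads
$$B_{v(t)}(W(t),\cdot)=0\qquad\mbox{for all }t .$$
The equation remains true if $v(t)$ is replaced by its orthogonal projection onto $[W(t),\nn]$. So $k\geq c_\lambda$, and equality forces $v(t)\in[W(t),\nn]$ for all $t$.

Suppose that equality holds, and let $\nn^j$ be the last term of the lower central series which contains $X$. Then $v(t)\in\nn^{j+1}$ for all $t$. So $\gamma$ stays in a coset of the normal subgroup $\exp\nn^{j+1}$, and $\lambda=\gamma(T)\gamma(0)^{-1}$ belongs to this subgroup. This contradicts the choice of $j$.

(ii) The condition is necessary by (i). Assume that it holds. The stabilizer of $X$ under $\Ad$ is the exponential of the centralizer of $X$, and by \eqref{adm} it also fixes $X$ under $\hAd$. Therefore
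$$\hAd_qX=\Ad_qX+\varphi(\Ad_qX)\,\zeta$$
defines a smooth function $\varphi$ on $\mathcal O$, and $d\varphi_W([Y,W])=\omega(Y,W)$.

Orbits of unipotent representations are closed submanifolds \cite[Section 3.1]{CG}. So $|W|$ has a minimum $r_0>0$ on $\mathcal O$, and $\{W\in\mathcal O:|W|\leq r_0+1\}$ is compact. If $s$ exceeds the oscillation of $\varphi$ on this set, then the minimum of $s|W|+\varphi(W)$ over it is attained at a point with $|W|<r_0+1$. This is a critical point on $\mathcal O$, which means that $B_v(\cdot,W)=0$ for $v=sW/|W|$. Lemma \ref{line} gives a trajectory of speed $s$.
\end{proof}

In the 2-step case the bound in (i) is the only restriction.

\begin{prop}\label{twostep}
Let $N$ be 2-step nilpotent. Then $c_\lambda$ is given by \eqref{clambda}, and every energy $k>c_\lambda$ carries a $\lambda$-periodic magnetic trajectory.
\end{prop}

\begin{proof}
If \eqref{adm} fails, then both sides of \eqref{clambda} are infinite and there is nothing more to prove. Assume \eqref{adm}. The subspace $\fe=[X,\nn]$ is central, and $\mathcal O=X+\fe$. Since \eqref{adm} holds for every element of $\mathcal O$, there are a unique $b\in\fe$ and a unique linear map $G:\fe\to\fe$ with
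$$\la b,[X,Y]\ra=-\omega(X,Y),\qquad\la Gy,[X,Y]\ra=-\omega(y,Y)$$
for all $y\in\fe$ and $Y\in\nn$. If $p_\fe$ denotes the orthogonal projection of $p$ onto $\fe$, then
\begin{equation}\label{proj}
B_p(X+y,\cdot)=0\quad\Longleftrightarrow\quad p_\fe=b+Gy .
\end{equation}

The map $G$ is symmetric. Indeed, for $Y,Z\in\nn$ the bracket $[Y,Z]$ is central, so $\omega([Y,Z],X)=0$ by \eqref{adm}. Then \eqref{closed} gives $\omega([X,Y],Z)=\omega([X,Z],Y)$. Moreover $\ker G=\fe\cap\ker F$.

Write $b=\sum_\nu b_\nu$ with $Gb_\nu=\nu b_\nu$, so that $b_0$ is the projection of $b$ onto $\ker G$. By \eqref{proj},
$$c_\lambda=\min_{y\in\fe}\tfrac12|b+Gy|^2=\tfrac12|b_0|^2=\tfrac12\sup\{\la b,y\ra^2:\ y\in\fe\cap\ker F,\ |y|\leq1\},$$
which is \eqref{clambda}.

To apply Lemma \ref{line} we may replace $X$ by any element of $\mathcal O$, so assume that $X\perp\fe$. Let $\tau_1$ be the least positive $\nu$ with $b_\nu\neq0$, or $\tau_1=\infty$ if there is none. For $0<\tau<\tau_1$ put
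$$y=\sum_{b_\nu\neq0}\frac{b_\nu}{\tau-\nu},\qquad v=\tau(X+y).$$
Then $v_\fe=\tau y=b+Gy$. By \eqref{proj} and Lemma \ref{line} there is a $\lambda$-periodic magnetic trajectory with energy
$$k(\tau)=\frac{\tau^2}{2}|X|^2+\frac12\sum_{b_\nu\neq0}\frac{\tau^2}{(\tau-\nu)^2}\,|b_\nu|^2 .$$
This continuous function tends to $c_\lambda$ as $\tau\to0$ and to $\infty$ as $\tau\to\tau_1$. So it takes every value greater than $c_\lambda$.
\end{proof}

\section{The proof of Theorems 1 and 2}\label{proofs}

It remains to relate $c(\nn)$ to the critical value \eqref{mane}. Both arguments in the next proof are well known. For averaging over amenable groups see \cite{Pa,FM}, and for the description of $c$ by loops see \cite{CIPP}.

\begin{prop}\label{critical}
For a left-invariant metric and magnetic field on a simply connected nilpotent Lie group one has $c=c(\nn)$. If $s>0$ and $s^2/2<c$, then there is a piecewise smooth loop $x$ in $N$ with $s\length(x)<\int_x\theta$, where $d\theta=\omega$.
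\end{prop}

\begin{proof}
If $B_p=0$, then $\vartheta_p$ is a primitive of $\omega$ of norm $|p|$. Hence $c\leq c(\nn)$.

Conversely, let $\theta$ be a bounded primitive. Using left translations and the metric, regard it as a map $\Theta:N\to\nn$. As $N$ is amenable and unimodular, there are compact sets $D_j$ of positive Haar measure with $|D_jq\,\triangle\,D_j|/|D_j|\to0$ for each $q\in N$. Along a subsequence the means of $\Theta$ over $D_j$ converge to some $p$ with $|p|\leq\sup|\theta|$. The means over $D_jq$ have the same limit. For a smooth loop $x$ with translated velocity $v$, Stokes' theorem and the invariance of $\omega$ give
$$\int_x\theta=\int_{qx}\theta=\int\la\Theta(qx(t)),v(t)\ra\,dt\qquad\mbox{for all }q\in N .$$
Average over $q\in D_j$ and let $j\to\infty$. We get $\int_x\theta=\int_x\vartheta_p$ for every $x$. So $d\vartheta_p=\omega$, and $c(\nn)\leq c$.

Finally, let $\theta$ be any primitive, and suppose that $s\length(x)\geq\int_x\theta$ for all piecewise smooth loops. Then
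$$f(q)=\inf\Big\{s\length(x)-\int_x\theta\ :\ x\mbox{ a piecewise smooth path from $e$ to $q$}\Big\}$$
is finite. For every path $x$ from $q$ to $q'$ it satisfies $f(q')-f(q)\leq s\length(x)-\int_x\theta$. Thus $f$ is locally Lipschitz, and $|\theta+df|\leq s$ almost everywhere. The average of the left translates of $\theta+df$ against a smooth probability density with compact support is a smooth primitive of $\omega$ bounded by $s$. Hence $c\leq s^2/2$.
\end{proof}

In particular $c$ is finite if and only if $\omega$ is exact on $M$.

\subsection{The proofs and examples}
We use the functional $S_s$ and its mountain pass value $m$, which are defined in the Appendix.

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{critical}, part (i) is the case $\fb=\nn$ of (ii), and (ii) is contained in (iii). So let $I\subset(0,c(\fb))$ be compact, and suppose that (iii) fails. Then there are systems $(g_j,\omega_j)$ on $M$ converging to $(g,\omega)$ in $C^2\times C^1$, and speeds $s_j\to s$ with $s^2/2\in I$, such that the lift of $(g_j,\omega_j)$ to $N$ has no periodic trajectory of speed $s_j$. Choose $s_1>s$ with $s_1^2/2<c(\fb)$, and let $C$ be given by Theorem \ref{indexthm}.

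We have $c(\fb)\leq c(\nn)=c$. So Proposition \ref{critical} gives a loop $x$ which, parametrized with constant speed, satisfies $S_s(x)<0$. Identify $N$ with $\RR^n$, and take the primitives given by the Poincar\'e lemma. Along the path of loops $\tau x$, $0\leq\tau\leq1$, the functionals $S_{s_j}$ of $(g_j,\omega_j)$ converge uniformly to $S_s$. Hence, for large $j$, they take negative values, and their mountain pass values are bounded by a constant $\bar m$. Fix $R$ such that
$$R>2Cs_1\qquad\mbox{and}\qquad 2\bar m/R<\min\{s,\ s_1-s\}.$$

For large $j$, Proposition \ref{alternative} gives a periodic trajectory $\gamma_j$ of $(g_j,\omega_j)$ on $N$ with index at most one, length in $[R,3R]$, and speed within $2\bar m/R$ of $s_j$. Translate by elements of $\Gamma$ and pass to a subsequence, so that the initial conditions and the periods converge. Then $\gamma_j$ converges in $C^1$ to a periodic trajectory $\gamma$ of $(g,\omega)$, with speed in $(0,s_1)$ and length at least $R$.

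Rescale all these curves to period one. In the coordinates of $\RR^n$, the Hessian of the action on a fixed vector field depends continuously on the period, on the curve in $C^1$, on the metric in $C^2$ and on the magnetic field in $C^1$. A plane on which the Hessian at $\gamma$ is negative definite would therefore have the same property at $\gamma_j$ for large $j$. So $\ind(\gamma)\leq1$. By Theorem \ref{indexthm} the length of $\gamma$ is at most $2Cs_1<R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A 2-step nilpotent group is metabelian, so Theorem \ref{T2} gives a contractible closed magnetic geodesic for each $k\in(0,c)$. By Propositions \ref{nonexist} and \ref{critical} there is none for $k\geq c$. This proves (i). Part (ii) follows from Propositions \ref{anystep}(i) and \ref{twostep}.
\end{proof}

The first example recovers the classification of \cite{OS2}.

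\begin{example}
Consider $H_3$ with an orthonormal basis such that $[e_1,e_2]=e_3$, and let $X=x_1e_1+x_2e_2+x_3e_3\neq0$. If $\omega=\rho\,e^1\wedge e^2$, then $c=\rho^2/2$. The threshold is $0$ when $X$ is central and $\rho^2/2$ otherwise. If $\omega=\rho\,e^1\wedge e^2+e^1\wedge e^3$, then $c=\infty$ and $e_3\notin\ker F$. The threshold is $0$ when $x_1=0\neq x_2$, and $\infty$ otherwise.
\end{example}

\begin{example}
Consider the Heisenberg group $H_{2n+1}$, $n\geq2$, with any left-invariant metric. Let $Z$ be a unit central vector, and write $[X,Y]=\omega_0(X,Y)Z$. Every $X$ commutes with two vectors whose bracket is $Z$, so \eqref{closed} forces $FZ=0$. We find $c=\rho^2/2$ if $\omega=\rho\,\omega_0$, and $c=\infty$ if $\omega$ is not a multiple of $\omega_0$. Moreover
$$c_\lambda=\begin{cases}
0&\mbox{if $X$ is central},\\
\rho^2/2&\mbox{if $X$ is not central and }\omega(X,\cdot)=\rho\,\omega_0(X,\cdot)\mbox{ for some }\rho\in\RR,\\
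\infty&\mbox{otherwise.}
\end{cases}$$
Unlike in dimension three, a non-exact field can have finite positive thresholds, and they can vary with the class.
\end{example}

Theorem \ref{T2}(ii) also gives all energies on groups which are far from metabelian.

\begin{example}
Let $\ff=\bigoplus_{i\geq1}\ff_i$ be the free Lie algebra on finitely many generators, at least two. Let $\nn=\ff_1\oplus\dots\oplus\ff_r$ be its nilpotent quotient of step $r\geq2$. Put $j=\lfloor r/2\rfloor$ and $\fb=\ff_j\oplus\dots\oplus\ff_r$. Then $[\nn,\fb]$ is abelian, because $2j+2>r$. The subspaces $\ff_j$ and $\ff_{r+1-j}$ of $\fb$ commute in $\nn$, so
$$\omega(\ff_j,\ff_{r+1-j})\neq0\quad\Longrightarrow\quad c(\fb)=\infty .$$
Closed forms with this property exist. Indeed $[\ff_j,\ff_{r+1-j}]\neq0$ in $\ff$, and one can compose the $\ff_{r+1}$-component of the bracket with a suitable linear functional. Consequently, on a free nilmanifold of any step and with any left-invariant metric, every left-invariant field outside a proper linear subspace has contractible closed magnetic geodesics of all energies.
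\end{example}

\begin{rem}\label{open}
Wheeler \cite{Wh} found a closed geodesic for a left-invariant metric on a six-dimensional 4-step nilpotent group. His Lie algebra is metabelian and has rational structure constants. Taking $\omega=0$, so that $c=0$, we see that contractible closed orbits can occur above $c$ on metabelian nilmanifolds.

It remains open whether Theorem \ref{T2}(i) holds on every nilmanifold. Our proof depends on \eqref{isotropic}. Without it, the second expression in \eqref{derivative} integrates to an area enclosed by the curve $Y_i$, which need not vanish.
\end{rem}

\section{Appendix}

Here $g$ and $\omega$ are any smooth metric and magnetic field on $M=\Gamma\backslash N$, not necessarily left-invariant. We lift them to $N\cong\RR^n$ and write $\omega=d\theta$. Let $\mathcal L=H^1(\RR/\ZZ,N)$, with its usual complete Riemannian metric $\|\xi\|^2=\int_0^1(|\xi|^2+|\nabla_t\xi|^2)\,dt$; see \cite{Kl}. Define
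$$\ell(x)=\Big(\int_0^1|x'|^2dt\Big)^{1/2},\qquad\Phi(x)=\int_x\theta,\qquad S_s=s\,\ell-\Phi .$$
The functional $S_s$ is the free-period action at energy $s^2/2$ with the period eliminated, as in \cite{ABM}.

The group $\Gamma$ acts on $\mathcal L$ by isometries and preserves $\ell$ and $\Phi$. The functions $\ell^2$ and $\Phi$ are smooth, with $d\Phi_x(\xi)=\int_0^1\omega(\xi,x')\,dt$, and $\ell$ is 1-Lipschitz. Under the substitution $\gamma(t)=x(t/T)$, the action \eqref{action} becomes $\mathcal A_T=\ell^2/(2T)-\Phi$. If $h$ is a smooth real function, then at a non-constant loop with $h'(\ell(x))>0$ we have
\begin{equation}\label{sameder}
d(h\circ\ell-\Phi)_x=(d\mathcal A_T)_x\qquad\mbox{for}\quad T=\ell(x)/h'(\ell(x)).
\end{equation}
So a critical point of $h\circ\ell-\Phi$ of this kind is a periodic magnetic trajectory of length $\ell(x)$ and speed $h'(\ell(x))$. We recall the standard compactness property at bounded length.

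\begin{lem}\label{PS}
Suppose that $\ell(x_j)\to\ell_0\in(0,\infty)$, that $h'(\ell_0)>0$, and that $\|d(h\circ\ell-\Phi)_{x_j}\|\to0$. After translation by elements of $\Gamma$, a subsequence of $(x_j)$ converges in $\mathcal L$.
\end{lem}

\begin{proof}
After translation the loops lie in a fixed compact subset of $\RR^n$. They are then bounded in $H^1$, and we may assume that they converge weakly and uniformly to a loop $x$. The fields $x_j-x$ along $x_j$ have bounded norm. Evaluate \eqref{sameder} on them. The terms in which $x_j-x$ is not differentiated tend to zero, so $\int g_{x_j}(x_j',x_j'-x')\,dt\to0$. By weak convergence also $\int g_{x_j}(x',x_j'-x')\,dt\to0$. Subtracting, we get $x_j'\to x'$ in $L^2$.
\end{proof}

Fix $s>0$ and assume that $S_s$ takes a negative value. As in \cite{Co,Me}, consider the {\em mountain pass value}
$$m=\inf_\alpha\ \max_{\tau\in[0,1]}S_s(\alpha(\tau)),$$
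where $\alpha$ runs over the continuous paths in $\mathcal L$ from a constant loop to $\{S_s<0\}$. There is a constant $C_0$ with $|\Phi|\leq C_0\ell^2$ on $\{\ell\leq1\}$. To see this, translate $x$ into a fixed compact set and subtract from $\theta$ the constant form $\theta_{x(0)}$. Hence $s\ell/2\leq S_s\leq2s\ell$ when $\ell$ is small, and $0<m<\infty$.

\begin{prop}\label{alternative}
Assume that $S_s$ takes a negative value and that $N$ has no periodic magnetic trajectory of speed $s$. Then for every $R>2m/s$ there is a periodic magnetic trajectory on $N$ with index at most one, length in $[R,3R]$, and speed in $[s-2m/R,\ s+2m/R]$.
\end{prop}

\begin{proof}
Write $S=S_s$, and let $U$ be the path component of $\{S<m\}$ which contains the constant loops. It is open and $\Gamma$-invariant, and $S=m$ on $\partial U$. By the definition of $m$, we have $S\geq0$ on $U$.

We claim that $\ell$ is unbounded on $U$. Suppose that $\ell\leq L$ on $U$, and consider
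$$\mathcal K=\{m/2\leq S\leq2m,\ \ell\leq L+4\}.$$
On this set $\ell$ is bounded away from zero and $S$ has no critical point. By Lemma \ref{PS} there is $\varepsilon\in(0,m/4)$ with $\|\nabla S\|\geq\varepsilon$ on $\mathcal K$. Let $\chi$ be a smooth function of $(S,\ell)$ with values in $[0,1]$, supported in $\{m/2<S<2m,\ \ell<L+4\}$ and equal to one on $\{|S-m|\leq m/4,\ \ell\leq L+3\}$. The vector field $-\chi\nabla S/\|\nabla S\|$ has norm at most one, so it is complete. Up to time one, its flow does not increase $S$ and changes $\ell$ by at most one.

Take a path $\alpha$ as above with $\max S\circ\alpha<m+\varepsilon$. If it reaches $\ell=L+2$, stop it at the first such time. Now apply the time-one map of the flow. The new path lies in $\{S<m\}$, because along these flow lines $S$ decreases at rate at least $\varepsilon$ as long as $S\geq m$. It starts at the same constant loop, so it lies in $U$. But at its end either $S<0$ or $\ell\geq L+1$. This contradiction proves the claim.

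Since $U$ is connected, it contains a loop with $\ell=2R$. Put
$$h(\ell)=s\ell+\frac{m}{R^2}(\ell-2R)^2,\qquad\Psi=h\circ\ell-\Phi=S+\frac{m}{R^2}(\ell-2R)^2 .$$
Then $0\leq\inf_{\overline U}\Psi<m$. Any point of $\overline U$ with $\Psi<m$ belongs to $U$ and satisfies
\begin{equation}\label{window}
R<\ell<3R,\qquad|h'(\ell)-s|\leq2m/R<s .
\end{equation}
Ekeland's variational principle \cite{Ek}, applied on the complete metric space $\overline U$, gives a minimizing sequence $x_j$ with $\Psi(y)\geq\Psi(x_j)-\frac1j\operatorname{dist}(y,x_j)$ for all $y\in\overline U$. For large $j$ the loop $x_j$ lies in the open set $U$ and satisfies \eqref{window}, so $\|d\Psi_{x_j}\|\leq1/j$. By Lemma \ref{PS} the infimum is attained at some loop $x$. As $\Psi(x)<m$, this loop lies in $U$ and is a local minimum of $\Psi$ on $\mathcal L$.

By \eqref{sameder} and \eqref{window}, $x$ defines a periodic magnetic trajectory with the required length and speed. Let $T$ be its period. The difference $\Psi-\mathcal A_T$ is a function of $\ell$ whose derivative vanishes at $\ell(x)$. So the Hessians of $\Psi$ and $\mathcal A_T$ agree on the hyperplane $\ker d\ell_x$. The first one is non-negative, and therefore the index is at most one.
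\end{proof}

\end{document}
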